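\documentclass[11pt, reqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Bifurcation Points and the Sign of $SU(2)$-Abelian Surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
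We prove that the $SU(2)$-abelian surgery slopes of a non-trivial knot in $S^3$ all have the same sign, which settles the case left open in J. Lin's $SU(2)$-cyclic surgery theorem. In particular, every rational surgery on a non-trivial amphichiral knot admits an irreducible $SU(2)$-representation. We also prove that an $SU(2)$-abelian surgery is an instanton L-space whenever its slope lies outside an explicit set, independent of the knot, which is finite in every bounded interval. Neither result assumes that the reducible representations are non-degenerate. The proofs sweep the filling curve across the character variety of the boundary torus and follow the Chern--Simons levels of Floer homology classes through the bifurcation points.
\end{abstract}

\tableofcontents

\section{Introduction}

Instanton gauge theory is the main source of irreducible $SU(2)$-representations of $3$-manifold groups. For a non-trivial knot $K \subset S^3$, Kronheimer--Mrowka \cite{KM04} found such a representation on the surgered manifold $S^3_r(K)$ whenever $|r| \leq 2$. Lens space surgeries show that some restriction on $r$ is needed, and much work has since gone into understanding the slopes for which no such representation exists.

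\begin{dfn}
A slope $r \in \Q$ is $SU(2)$-abelian for $K$ if every homomorphism $\pi_1(S^3_r(K)) \to SU(2)$ has abelian image.
\end{dfn}

Such slopes are also called $SU(2)$-cyclic. Throughout, $r = p/q$ is in lowest terms with $q > 0$. Baldwin--Sivek \cite{BS18, BS23} proved that an $SU(2)$-abelian surgery is an instanton L-space, provided that
\begin{equation}\label{nd}
\Delta_K(\zeta^2) \neq 0 \quad \text{for every $p$-th root of unity } \zeta,
\end{equation}
where $\Delta_K$ is the Alexander polynomial. Condition (\ref{nd}) says that the reducible representations are non-degenerate. It holds for every knot when $p$ is a prime power or twice a prime power, and it underlies the results of \cite{BLSY, FRW, LY25, GME}. When it fails, individual knots have been treated by exhibiting representations \cite{B26}. The purpose of this paper is to work without (\ref{nd}).

The first problem we consider comes from the analogue of the cyclic surgery theorem due to J. Lin \cite{L16}. It states that two $SU(2)$-abelian slopes of a non-trivial knot satisfy
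\[
|p_1q_2 - p_2q_1| \leq |p_1| + |p_2|.
\]
Slopes of opposite signs are therefore integers. Lin's work leaves open whether such a pair exists, and in particular whether an amphichiral knot can have an $SU(2)$-abelian surgery. The remaining cases are even integers at which (\ref{nd}) fails. We answer both questions.

\begin{thm}\label{sign}
Let $K \subset S^3$ be a non-trivial knot. Then the $SU(2)$-abelian slopes of $K$ are either all positive or all negative.
\end{thm}

If $K$ is isotopic to its mirror image, then $S^3_r(K)$ and $S^3_{-r}(K)$ have isomorphic fundamental groups. This gives the following.

\begin{cor}\label{amph}
Let $K$ be a non-trivial amphichiral knot. Then $\pi_1(S^3_r(K))$ admits an irreducible $SU(2)$-representation for every $r \in \Q$.
\end{cor}

The second problem is whether (\ref{nd}) can be dropped from the theorem of Baldwin--Sivek. We write
\[
\cE := \left\{ p/q \in \Q : |p/q| > 2, \text{ and every prime power dividing $p$ is less than } |p/q|^4 \right\}.
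\]
A bounded interval contains only finitely many elements of $\cE$. Indeed, a bound on $|p/q|$ bounds the prime powers dividing $p$, hence bounds $|p|$, and $q < |p|/2$.

\begin{thm}\label{lsp}
Let $K \subset S^3$ be a non-trivial knot of genus $g$, and $r \notin \cE$ an $SU(2)$-abelian slope for $K$. Then $S^3_r(K)$ is an instanton L-space. In particular $|r| \geq 2g-1$, the knot $K$ is fibered, and $K$ or its mirror is strongly quasipositive.
\end{thm}

\begin{rem}
For arbitrary knots, this conclusion was known when $p$ is a prime power or twice a prime power \cite{BS23, LY25}. Theorem \ref{lsp} extends it to the complement of a discrete set. It falls short of a full solution of the second problem: $\cE$ contains every integer $n$ with $|n| > 2$, and we do not know whether the conclusion holds on all of $\cE$. Theorem \ref{sign} has no exceptional slopes.
\end{rem}

Our approach shares its focus on bifurcation points with Ma's proof of the torus surgery formula for the Furuta--Ohta invariant \cite{Ma20}. There one fixes the moduli space of the torus complement, and sweeps the locus of the filling piece across the character variety of the boundary. The sweep is obstructed by bifurcation points, where irreducibles limit to reducibles, and an admissibility assumption keeps it away from them. We run a similar sweep one dimension lower. When (\ref{nd}) fails, the filling locus passes through a bifurcation point, and we cannot control how much Floer homology sits there. We do know its Chern--Simons level, and this is the quantity we follow along the sweep.

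To state the resulting constraint on the moduli space, let $M$ be the exterior of $K$, with meridian $\mu$ and longitude $\lambda$. We write $e(x) = \diag(e^{2\pi i x}, e^{-2\pi i x})$, and let $\cH \subset [0,1] \times \R$ be the set of $(a,b)$ for which there is an irreducible representation $\rho: \pi_1(M) \to SU(2)$ with
\begin{equation}\label{ab}
\rho(\mu) = e(a/2), \qquad \rho(\lambda) = e(b).
\end{equation}
The abelian representations, and hence all bifurcation points, lie on the lines $b \in \Z$.

\begin{thm}\label{band}
Let $K$ be a non-trivial knot. Suppose $\beta_- \leq \beta_+$ are continuous functions on $[0,1]$ with $0 \leq \beta_- < 1$ and $0 < \beta_+ \leq 1$. Then the graph of $\beta_-$ or the graph of $\beta_+$ meets $\cH$.
\end{thm}

\begin{rem}
For a graph contained in the open band $0 < b < 1$, this is the argument of \cite{KM04}, and zigzag curves of the kind we use appear in \cite{L16}. What is new is that the graphs may touch the lines $b \in \Z$, at bifurcation points of arbitrary degeneracy.

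Several other ingredients are borrowed. The relation between Chern--Simons values and area in the $(a,b)$-plane is due to Kirk--Klassen \cite{KK90}, see also Herald \cite{H94}. The minimax numbers of Section \ref{spec} are the spectral invariants of Viterbo \cite{V92} and Schwarz \cite{Sw00}. The Chern--Simons filtration of instanton homology has been used for other purposes in \cite{Da20, NST, DLME}.
\end{rem}

\subsection*{Outline}
Section \ref{pre} collects facts about representations and framed instanton homology. Section \ref{hol} describes the perturbed critical points, their Chern--Simons values, and their Hessians. Section \ref{spec} attaches spectral numbers to curves in the $(a,b)$-plane. Section \ref{ssign} proves Theorems \ref{band} and \ref{sign}, and Section \ref{slsp} proves Theorem \ref{lsp}.

\section{Unperturbed Moduli Spaces}\label{pre}

From now on $K$ is a non-trivial knot, and Floer homology has complex coefficients.

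\subsection{Representations of the Knot Group}

Let $\cR$ be the space of pairs $(\rho, b)$, where $\rho: \pi_1(M) \to SU(2)$ and $b \in \R$ satisfy (\ref{ab}) for some $a \in [0,1]$. A sequence in $\cR$ with $b$ bounded has a convergent subsequence. We write $\rho_a$ for the abelian representation with $\rho_a(\mu) = e(a/2)$, and $\chi$ for the character $\pi_1(M) \to \{\pm 1\}$ with $\chi(\mu) = -1$.

\begin{lem}\label{edge}
There exists $\epsilon_K > 0$ such that $\cH \subset [\epsilon_K, 1-\epsilon_K] \times \R$.
\end{lem}

\begin{proof}
Let $\rho$ be irreducible. Since $\mu$ normally generates $\pi_1(M)$, we have $0 < a < 1$. List the Wirtinger generators $x_1, \dots, x_n$ in order along the knot, and write $\rho(x_j) = \exp(\pi a v_j)$ with $v_j$ a unit imaginary quaternion. Each relation says that $v_{j+1}$ is obtained by rotating $v_j$ through the angle $\pm 2\pi a$ about some $v_k$. Thus $|v_{j+1} - v_j| \leq 2\pi a |v_j - v_k|$. The diameter $d$ of the set $\{v_j\}$ therefore satisfies $d \leq 2\pi n a d$. Irreducibility gives $d > 0$, so $a \geq 1/(2\pi n)$. The same bound for $\chi\rho$ gives $1 - a \geq 1/(2\pi n)$.
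\end{proof}

\begin{lem}\label{lines}
Let $r$ be an $SU(2)$-abelian slope, and write $s = r/2 = P/Q$ in lowest terms with $Q > 0$. Then $\cH$ is disjoint from each line
\[
b = t - sa, \qquad t \in Q^{-1}\Z.
\]
\end{lem}

\begin{proof}
On these lines $Pa + Qb \in \Z$, while $\rho(\mu^p\lambda^q) = e(pa/2 + qb)$. If $p$ is even, then $(P,Q) = (p/2, q)$, and $\rho$ descends to $S^3_r(K)$. If $p$ is odd, then $(P,Q) = (p, 2q)$, so $\rho(\mu^p\lambda^q) = \pm 1$, and one of $\rho$, $\chi\rho$ descends. In both cases $\rho$ is abelian.
\end{proof}

\begin{dfn}
We call $a \in (0,1)$ a bifurcation point if $\Delta_K(e^{2\pi i a}) = 0$.
\end{dfn}

Equivalently, $H^1(M; \C_a) \neq 0$, where $\C_a$ is the local system in which $\mu$ acts by $e^{2\pi i a}$. A fraction whose denominator is a power of a prime $\ell$ is never a bifurcation point. Otherwise a cyclotomic polynomial taking the value $\ell$ at $1$ would divide $\Delta_K$, whereas $\Delta_K(1) = \pm 1$.

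\subsection{Framed Instanton Homology}

Let $Y$ be a closed oriented $3$-manifold, $w \subset Y$ a closed $1$-manifold, and $w' = S^1 \times \{pt.\} \subset T^3$. The instanton homology of the admissible pair $(Y \# T^3, w \cup w')$, defined with the determinant-one gauge group, is relatively $\Z/8$-graded and $4$-periodic. The framed instanton homology $I^\#(Y, w)$ consists of four consecutive gradings \cite[Section 7]{Sc15}. Up to isomorphism it depends on $w$ only through its mod $2$ homology class. One has $\dim I^\#(S^3_{p/q}(K)) \geq |p|$, and for $p \neq 0$ the surgery is called an instanton L-space when equality holds.

\begin{thm}[{\cite{BS23}, \cite[Theorems 1.1 and 1.18]{BS21}}]\label{bs}
Suppose some positive surgery on a non-trivial knot $K$ of genus $g$ is an instanton L-space. Then $K$ is fibered and strongly quasipositive, and for all $p/q \neq 0$
\[
\dim I^\#(S^3_{p/q}(K)) = q(2g-1) + |p - q(2g-1)|.
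\]
\end{thm}

For an integer $m \geq 0$ we put
\[
N_m := 2\dim I^\#(S^3_{2m}(K), \mu).
\]

\begin{lem}\label{tri}
One has $N_0 > 0$. If $m \geq 1$ and $N_m \leq 4m$, then $S^3_r(K)$ is an instanton L-space for every $r \geq 2m-1$.
\end{lem}

\begin{proof}
For $n \in \Z$ and $w \subset M$, Floer's exact triangle \cite[Section 7]{Sc15} relates the groups
\[
I^\#(S^3, w) \cong \C, \qquad I^\#(S^3_n(K), w \cup \mu), \qquad I^\#(S^3_{n+1}(K), w).
\]
Taking $(n, w) = (2m, \varnothing)$ and $(n,w) = (2m-1, \mu)$, we get
\begin{equation}\label{pm}
\dim I^\#(S^3_{2m \pm 1}(K)) \leq N_m/2 + 1.
\end{equation}
If $N_0 = 0$, then both $S^3_{\pm 1}(K)$ are instanton L-spaces. Theorem \ref{bs} then gives $\dim I^\#(S^3_{-1}(K)) = 4g - 1 > 1$, a contradiction.

Suppose $N_m \leq 4m$. By (\ref{pm}), $S^3_{2m+1}(K)$ is an instanton L-space, so $2g - 1 \leq 2m+1$. If equality held, Theorem \ref{bs} would give $\dim I^\#(S^3_{2m-1}(K)) = 2m+3$, against (\ref{pm}). Hence $2g-1 \leq 2m-1$, and Theorem \ref{bs} gives the claim.
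\end{proof}

\section{Holonomy Perturbations}\label{hol}

\subsection{The Set-Up}

Fix $m \geq 0$. We write $Y = S^3_{2m}(K) = M \cup U$, where $U = S^1 \times D$ is a solid torus with $S^1 \times \{pt.\} = \mu$ and $\partial D = \mu^{2m}\lambda$. Let $\theta \in \R/\Z$ be the coordinate on $S^1$. Choose an interior point $x_0 \in D$, and a non-negative $2$-form $\nu$ on $D$ of total integral $1$, supported in a small interior disk which misses $x_0$. The curve $w = S^1 \times \{x_0\}$ is isotopic to $\mu$. We place a second copy $U' \supset w'$ of these data in $T^3 = S^1 \times T^2$, and form
\[
Z = Y \# T^3
\]
away from $U$ and $U'$.

Take the $U(2)$-bundle over $Z$ with $c_1$ dual to $w \cup w'$. We fix a connection on its determinant which is trivial outside a thin neighborhood of $w \cup w'$, and pulled back from $D$ over $U$ and $U'$. Connections with this determinant will be described as $SU(2)$-connections on the complement of $w \cup w'$ with limiting holonomy $-1$ around it. The Chern--Simons functional takes values in $\R/\Z$, and is normalized by
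\begin{equation}\label{var}
\frac{d}{d\tau}\cs(A_\tau) = \frac{1}{4\pi^2}\int \tr(\dot{A}_\tau \wedge F_{A_\tau}).
\end{equation}

For $a \in [0,1]$ and $\xi \in \R$, the model connection on $U$ is
\begin{equation}\label{model}
A_{a,\xi} = (\pi a\, d\theta + 2\pi \xi\, \eta + \pi \eta_0)\diag(i, -i).
\end{equation}
Here $\eta$ and $\eta_0$ are pulled back from $D$, $d\eta = \nu$, and $\eta_0$ is closed with period $1$ around $x_0$. We fix the sign convention so that its holonomy is $e(a/2)$ along $S^1$ and $-e(\xi)$ along $\partial D$. Consider a path of connections on $Y$ which are flat on $M$ and of the form (\ref{model}) on $U$. Along it, (\ref{var}) becomes
\begin{equation}\label{dcs}
d\cs = -\xi\, da,
\end{equation}
for one of the two orientations of $Y$. We use this orientation. Reversing the orientation dualizes Floer homology, so the choice does not affect $N_m$. On $U'$ we orient $D$ so that (\ref{dcs}) holds there as well.

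\subsection{Critical Points and Critical Values}

Put
\[
\beta_0(a) := m + \tfrac{1}{2} - ma.
\]
Given $(\rho, b) \in \cR$, set $\xi = b - \beta_0(a)$. Then $\rho(\mu^{2m}\lambda) = e(ma + b) = -e(\xi)$. So the flat connection on $M$ with holonomy $\rho$ extends over $U$ by $A_{a,\xi}$. We write $\cs(\rho, b)$ for the Chern--Simons invariant of the resulting connection on $Y$. It is a continuous function on $\cR$.

\begin{lem}\label{csab}
There is a constant $z_0 \in \R/\Z$ such that, for all $a \in [0,1]$ and $n \in \Z$,
\[
\cs(\rho_a, n) = z_0 - na + \int_0^a \beta_0.
\]
\end{lem}

\begin{proof}
By (\ref{dcs}), it suffices to show that $\cs(\rho_0, n)$ is independent of $n$. These connections are trivial on $M$ and pulled back from $D$ on $U$. Since $SU(2)$ is simply connected, we may regard any two of them as connections on the same bundle over $D$ which agree near $\partial D$. The integrand in (\ref{var}) vanishes along the linear path between them, because it is a $3$-form pulled back from $D$.
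\end{proof}

Let $\phi: [0,1] \to \R$ be smooth, zero near $0$, and constant near $1$. It defines a smooth class function on $SU(2)$ by $\hat{\phi}(e(a/2)) = \phi(a)$, and hence a cylinder function
\[
h_\phi(A) := \int_D \hat{\phi}\big(\Hol_{S^1 \times \{x\}} A\big)\, \nu.
\]
A second such function $\psi$ defines $h'_\psi$ in the same way on $U'$. For two functions $\phi_1, \phi_2$ we have
\begin{equation}\label{c0}
\min(\phi_2 - \phi_1) \leq h_{\phi_2} - h_{\phi_1} \leq \max(\phi_2 - \phi_1),
\end{equation}
and likewise for $h'$.

We recall Floer's description of the critical points of $\cs + h_\phi + h'_\psi$, see \cite{BD95} and \cite[Section 2]{KM04}. A connection is critical if and only if it is flat outside $U \cup U'$, and on each of these solid tori it is gauge equivalent to a model (\ref{model}), with $\xi = \phi'(a)$ on $U$ and $\xi = \psi'(a)$ on $U'$. The constant in these equations is determined by (\ref{dcs}).

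\begin{lem}\label{crit}
Suppose $|\psi'| < 1/2$, and put $\beta = \beta_0 + \phi'$. Then every critical point of $\cs + h_\phi + h'_\psi$ on $Z$ is irreducible. Each is obtained by joining
\begin{enumerate}
\item[(i)] the connection on $Y$ given by some $(\rho, b) \in \cR$ with $0 < a < 1$ and $b = \beta(a)$, and
\item[(ii)] one of the two flat connections $\Gamma_0, \Gamma_1$ on $(T^3, w')$.
\end{enumerate}
After adding to $\cs$ a constant independent of $\phi$ and $\psi$, the critical value is
\[
\cs(\rho, b) - z_0 + \phi(a) + j\big(\tfrac{1}{2} + \psi(1)\big) \pmod{\Z}
\]
when $\Gamma_j$ is used. For $\rho = \rho_a$ and fixed $j$, these critical points form a $2$-sphere.
\end{lem}

\begin{proof}
On $Y$, the equation $\xi = \phi'(a)$ reads $b = \beta(a)$. If $a \in \{0,1\}$ then $\rho$ is central, so $b \in \Z$. This is impossible because $\beta(0)$ and $\beta(1)$ are half-integers.

On $T^3 \backslash U'$ we have a representation of $\Z \times \langle x, y \rangle$ which sends the generator of $\Z$ to $e(a/2)$, and $[x,y]$ to $-e(\psi'(a))$. If $0 < a < 1$, then the images of $x$ and $y$ commute, which contradicts $|\psi'| < 1/2$. So $a = j \in \{0, 1\}$, and $x$, $y$ map to anticommuting elements. This gives the two irreducible flat connections $\Gamma_j$.

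To compare their values, take the connections on $T^3$ which have trivial holonomy along $x$ and $y$, and equal $A_{a, 1/2}$ on $U'$. As $a$ runs from $0$ to $1$, (\ref{dcs}) shows that $\cs$ changes by $-1/2$. The endpoint at $a = j$ is joined to $\Gamma_j$ through connections whose adjoint connections are pulled back from $T^2$, and $\cs$ is constant along such a path. Thus $\cs(\Gamma_1) - \cs(\Gamma_0) = 1/2$ in $\R/\Z$.

The Chern--Simons invariant is additive under connected sum, which gives the formula for the critical values. When $\rho = \rho_a$, the gluing parameter lies in $SO(3)/U(1) = S^2$.
\end{proof}

\begin{rem}
The purpose of $\psi$ is to move the two copies of each critical set to nearly the same level. We shall let $\psi(1) \to 1/2$. Without $\psi$, levels could only be compared modulo $1/2$, which is not enough for Theorem \ref{band}.
\end{rem}

\subsection{The Reducible Locus}

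\begin{lem}\label{mb}
In Lemma \ref{crit}, suppose that $\beta(a) \in \Z$, that $\beta'(a) \neq 0$, and that $a$ is not a bifurcation point. Then the two critical spheres over $\rho_a$ are Morse--Bott.
\end{lem}

\begin{proof}
Let $A$ be the abelian connection on $Y$. We first show that every solution $\alpha$ of the linearized critical point equation on $Y$ is $d_A$-exact. Exact forms are solutions by gauge invariance. The perturbation term in the linearized equation is a section of the adjoint bundle multiplied by $\nu$. Hence $d_A\alpha = 0$ on $M$, and
\begin{equation}\label{iota}
\iota_{\partial_\theta} d_A\alpha = 0 \quad \text{on } U.
\end{equation}
The equation is $U(1)$-equivariant, so we may treat the two summands of $\mathfrak{su}(2) = \R \oplus \C$ separately.

Suppose $\alpha$ lies in the complex summand. The holonomy of this summand along each circle $S^1 \times \{x\}$ is $e^{2\pi i a} \neq 1$, so $\nabla_\theta$ is invertible over $U$. After subtracting an exact form, we may assume $\alpha(\partial_\theta) = 0$ on $U$. Then (\ref{iota}) says that the other components of $\alpha$ are parallel along the circles, so they vanish. The same argument works on a slightly larger solid torus, so $\alpha$ vanishes near $\partial M$ too. Since $H^1(M; \C_a) = 0$, we can write $\alpha = d_A u$ on $M$. Near $\partial M$ the section $u$ is parallel, hence zero, and it extends by zero over $U$.

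Suppose $\alpha$ lies in the real summand. By (\ref{iota}), its integral over $S^1 \times \{x\}$ is independent of $x$. Call it $\pi\dot{a}$. The linearized equation is $d\alpha = 2\pi\phi''(a)\dot{a}\,\nu$, so $\int_{\partial D}\alpha = 2\pi\phi''(a)\dot{a}$. On the other hand, $\alpha$ is closed on $M$ and $\lambda$ is null-homologous there, so $\int_{\partial D}\alpha = 2\pi m\dot{a}$. As $\phi''(a) - m = \beta'(a) \neq 0$, we get $\dot{a} = 0$. Then $\alpha$ is closed on $Y$ with zero period on $\mu$, so it is exact.

On $T^3$, the function $h'_\psi$ is constant near $\Gamma_j$, and the twisted cohomology of $\Gamma_j$ vanishes. The critical connection on $Z$ is flat near the connected sum sphere. The Mayer--Vietoris argument therefore identifies the kernel of the Hessian with $\mathfrak{su}(2)/\mathfrak{u}(1)$, which is the tangent space of the critical sphere.
\end{proof}

\section{Spectral Numbers}\label{spec}

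\subsection{The Filtered Complex}

We use the standard construction of instanton homology with cylinder function perturbations, as in \cite[Chapter 5]{D02} and \cite[Section 3]{KM11}. Call a perturbation $h$ good if $\cs + h$ has no reducible critical point on $Z$. This is an open condition. Perturbations need not be small for the construction, as long as they are good. Indeed, every trajectory, continuation solution, or broken limit of these is asymptotic to irreducible critical points, and so is irreducible.

\begin{prop}\label{sp}
One can assign to each good $h$ real numbers $c_1(h), \dots, c_{N_m}(h)$ with the following properties.
\begin{enumerate}
\item[(a)] If $h$ and $\tilde{h}$ are good, then $\inf(\tilde{h} - h) \leq c_i(\tilde{h}) - c_i(h) \leq \sup(\tilde{h}-h)$.
\item[(b)] Modulo $\Z$, each $c_i(h)$ is a critical value of $\cs + h$.
\item[(c)] Let $J \subset \R/\Z$ be an open arc. Suppose that the critical points with values in $\bar{J}$ form $k$ Morse--Bott $2$-spheres, with values in $J$. Then at most $2k$ of the $c_i(h)$ lie in $J$ modulo $\Z$.
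\end{enumerate}
\end{prop}

\begin{proof}
Pass to the infinite cyclic cover of the space of irreducible connections modulo gauge on which $\cs$ is real-valued. Spectral flow from one fixed reference operator gives a $\Z$-grading on non-degenerate critical points, for all perturbations at once. The deck transformation changes $\cs$ by $1$ and the grading by $8$.

Suppose first that $h$ is regular, so that the Floer complex $C_*(h)$ is defined. Each $C_d(h)$ is finite dimensional, and the generators with $\cs + h \leq z$ span a subcomplex $C^{\leq z}_*(h)$. The numbers $n_d = \dim H_d(C_*(h))$ do not depend on $h$, and $n_0 + \dots + n_7 = N_m$. For $0 \leq d \leq 7$ and $1 \leq j \leq n_d$, let $c_{d,j}(h)$ be the least $z$ for which
\[
H_d\big(C_*^{\leq z}(h)\big) \longrightarrow H_d\big(C_*(h)\big)
\]
has rank at least $j$. We list these as $c_1(h), \dots, c_{N_m}(h)$ in a fixed order. The rank jumps at $z$ by at most the number of generators of degree $d$ and level $z$, and each critical point has exactly one lift with $0 \leq d \leq 7$. Hence
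\begin{equation}\label{morse}
\#\{i : c_i(h) \equiv z \bmod \Z\} \leq \#\{\text{critical points with value } z \bmod \Z\}.
\end{equation}

Let $\tilde{h}$ be regular too. Put $h_\tau = h + \kappa(\tau)(\tilde{h} - h)$, where $\kappa$ increases from $0$ to $1$ over a compact interval. Along a downward gradient line $B(\tau)$ of $\cs + h_\tau$ we have
\[
\frac{d}{d\tau}(\cs + h_\tau)(B(\tau)) = -\|\dot{B}\|^2_{L^2} + \kappa'(\tau)(\tilde{h} - h)(B(\tau)) \leq \kappa'(\tau)\sup(\tilde{h}-h).
\]
Transversality is achieved by a further perturbation over a compact interval, whose effect on the integrated inequality can be made less than any given $\epsilon > 0$. So the continuation map raises levels by at most $\sup(\tilde{h}-h) + \epsilon$. It preserves the grading and induces an isomorphism on homology. This gives the upper bound in (a), and the lower bound follows by symmetry.

Any good $h$ is a limit of regular perturbations, in the Banach space of perturbations and hence uniformly. We define $c_i(h)$ as the limit, which exists by (a). Then (a) holds in general. Critical points of a convergent sequence of perturbations have a convergent subsequence modulo gauge, so (\ref{morse}) gives (b).

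For (c), recall that cylinder functions restrict to a dense set of smooth functions on any compact submanifold of irreducible connections modulo gauge \cite[Section 3]{KM11}. Choose one, $f$, whose restriction to each of the $k$ spheres is a Morse function with two critical points. For small $\epsilon > 0$, the functional $\cs + h + \epsilon f$ has exactly two critical points near each sphere, both non-degenerate. By compactness it has no others with values in $J$. This persists for nearby regular perturbations, so (c) follows from (\ref{morse}) in the limit.
\end{proof}

\subsection{Spectral Numbers of a Profile}

\begin{dfn}
An $m$-profile is a continuous function $\beta: [0,1] \to \R$ with $m < \beta(0) < m+1$ and $0 < \beta(1) < 1$. It is clear if its graph is disjoint from $\cH$. A crossing of $\beta$ is a point $a$ with $\beta(a) \in \Z$, and the value of the crossing is
\[
v_\beta(a) := \int_0^a \beta - a\beta(a).
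\]
\end{dfn}

A crossing need not be transverse, and it may be a bifurcation point.

\begin{prop}\label{prof}
One can assign to each $m$-profile $\beta$ real numbers $c_1(\beta), \dots, c_{N_m}(\beta)$ with the following properties.
\begin{enumerate}
\item[(a)] For any two $m$-profiles,
\[
\min_{a}\int_0^a(\tilde{\beta} - \beta) \;\leq\; c_i(\tilde{\beta}) - c_i(\beta) \;\leq\; \max_{a}\int_0^a(\tilde{\beta} - \beta).
\]
\item[(b)] If $\beta$ is clear, then each $c_i(\beta)$ is congruent modulo $\Z$ to the value of a crossing.
\item[(c)] Suppose $\beta$ is smooth and clear, with finitely many crossings, whose values are distinct modulo $\Z$. Let $a$ be a crossing with $\beta'(a) \neq 0$ which is not a bifurcation point. Then $c_i(\beta) \equiv v_\beta(a) \bmod \Z$ for at most four indices $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose uniformly bounded smooth functions $\beta_k$ which equal $\beta_0$ near $0$ and $1$, and converge to $\beta$ uniformly on compact subsets of $(0,1)$. Since $\beta_0$ is itself an $m$-profile, we can arrange that no $\beta_k$ takes an integer value on a fixed neighborhood of $\{0,1\}$. When $\beta$ is smooth, we take $\beta_k = \beta$ outside shrinking neighborhoods of $0$ and $1$. Put $\phi_k(a) = \int_0^a(\beta_k - \beta_0)$. Choose also $\psi_k$ as in Lemma \ref{crit} with $\psi_k(a) \to a/2$ uniformly. The perturbations $h_k = h_{\phi_k} + h'_{\psi_k}$ are good. By (\ref{c0}) and Proposition \ref{sp}(a), the limit
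\[
c_i(\beta) := \lim_{k \to \infty} c_i(h_k)
\]
exists, is independent of the choices, and satisfies (a).

To prove (b), apply Proposition \ref{sp}(b) and Lemma \ref{crit}. They give pairs $(\rho_k, b_k) \in \cR$ with $b_k = \beta_k(a_k)$, and $j_k \in \{0,1\}$, such that
\[
c_i(h_k) \equiv \cs(\rho_k, b_k) - z_0 + \phi_k(a_k) + j_k\big(\tfrac{1}{2} + \psi_k(1)\big) \pmod{\Z}.
\]
The points $a_k$ stay in a compact subset of $(0,1)$. For irreducible $\rho_k$ this is Lemma \ref{edge}, and for abelian $\rho_k$ it follows from the choice of $\beta_k$. So a subsequence converges to some $(\rho, b) \in \cR$ with $b = \beta(a)$. As $\beta$ is clear, $\rho = \rho_a$, and $a$ is a crossing. The last term above tends to $0$ modulo $\Z$. By continuity of $\cs$ on $\cR$ and Lemma \ref{csab},
\[
c_i(\beta) \equiv -a\beta(a) + \int_0^a\beta_0 + \int_0^a(\beta - \beta_0) = v_\beta(a) \pmod{\Z}.
\]

In case (c), for large $k$ the profile $\beta_k$ is clear by Lemma \ref{edge}, and has the same crossings as $\beta$. Each crossing contributes two critical spheres, whose values converge to the value of the crossing. Let $J$ be a small arc around $v_\beta(a)$. For large $k$, only the two spheres over $\rho_a$ have values in $\bar{J}$. They are Morse--Bott by Lemma \ref{mb}. Now apply Proposition \ref{sp}(c) and let $k \to \infty$.
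\end{proof}

\section{The Sign of a Slope}\label{ssign}

\subsection{The Proof of Theorem \ref{band}}

Suppose both graphs miss $\cH$. Replace each $\beta_\pm$ by $(1-\kappa)\beta_\pm + \kappa/2$, where $\kappa: [0,1] \to [0,1]$ is continuous, equals $1$ near the endpoints, and vanishes on $[\epsilon_K, 1 - \epsilon_K]$. This preserves the inequalities in the statement. By Lemma \ref{edge}, the new functions are clear $0$-profiles, and both equal $1/2$ near the endpoints.

Since $N_0 > 0$ by Lemma \ref{tri}, the numbers $c_1(\beta_\pm)$ are defined. At a crossing, $\beta_-$ equals $0$ and $\beta_+$ equals $1$. So Proposition \ref{prof}(b) gives $x, y \in (0,1)$ with
\[
c_1(\beta_-) \equiv \int_0^x\beta_-, \qquad c_1(\beta_+) \equiv -\int_0^y(1 - \beta_+) \pmod{\Z}.
\]
Put
\[
S = \int_0^x\beta_- + \int_0^y(1-\beta_+), \qquad W = \int_0^1(\beta_+ - \beta_-).
\]
Then $c_1(\beta_+) - c_1(\beta_-) + S$ is an integer.

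Both integrands in $S$ are non-negative, and equal $1/2$ near $0$ and $1$. Hence
\[
0 < S < \int_0^1\beta_- + \int_0^1(1 - \beta_+) = 1 - W.
\]
Proposition \ref{prof}(a) gives $0 \leq c_1(\beta_+) - c_1(\beta_-) \leq W$. Adding these inequalities places our integer strictly between $0$ and $1$. This is a contradiction. \qed

\subsection{The Proof of Theorem \ref{sign}}

The slope $0$ is not $SU(2)$-abelian. This is part of the theorem in \cite{KM04}, and it is also the case $\beta_- = 0$, $\beta_+ = 1$ of Theorem \ref{band}. Suppose then that $2s_1$ and $-2s_2$ are $SU(2)$-abelian slopes with $s_1, s_2 > 0$. By Lemma \ref{lines}, the set
\[
\mathcal{L} = \{(a,b) : b + s_1a \in \Z\} \cup \{(a,b) : b - s_2a \in \Z\}
\]
is disjoint from $\cH$. We construct two zigzags inside $\mathcal{L}$.

Put $\sigma = s_1/(s_1+s_2) \in (0,1)$, and $a_j = j/(s_1+s_2)$ for $j \geq 0$. Let $y_j^- \in [0,1)$ and $y_j^+ \in (0,1]$ be the representatives of $-j\sigma$ modulo $\Z$. Since $s_1a_j = j\sigma$ and $s_2a_j = j - j\sigma$, each point $(a_j, y^\pm_j)$ lies on a line of each family. The difference $y^\pm_{j+1} - y^\pm_j$ lies in $(-1,1)$ and is congruent to $-\sigma$, so it equals $-\sigma$ or $1 - \sigma$. The segment from $(a_j, y_j^\pm)$ to $(a_{j+1}, y^\pm_{j+1})$ therefore has slope $-s_1$ or $s_2$, and lies in $\mathcal{L}$.

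Let $\beta_\pm$ be the piecewise linear function through the points $(a_j, y_j^\pm)$, restricted to $[0,1]$. Both graphs miss $\cH$. The inequalities $\beta_- \leq \beta_+$, $0 \leq \beta_- < 1$, and $0 < \beta_+ \leq 1$ hold at the vertices, hence everywhere. This contradicts Theorem \ref{band}. \qed

\section{The L-Space Property}\label{slsp}

\subsection{The Set-Up}

Let $r \notin \cE$ be an $SU(2)$-abelian slope for $K$. Passing to the mirror, we may assume $r \geq 0$, and then $r > 2$ by \cite{KM04}. Write $s = r/2 = P/Q > 1$ in lowest terms, and put $\delta = 1/Q$. Some prime power dividing $p$ is at least $r^4 = 16s^4$, and $P$ is $p$ or $p/2$. So $P$ is divisible by a prime power $\Lambda$ with
\begin{equation}\label{Lam}
\Lambda \geq 8s^4, \qquad \text{and then} \qquad \delta = s/P \leq s/\Lambda < 1/8.
\end{equation}

Let $m \geq 1$ be an integer with $|m - s| \leq 1/2$. Choose an open interval $I$ of length $1/2$ inside $(m, m+1) \cap (s, s+1)$. For $t \in I$, the function
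\[
\beta_t(a) = t - sa
\]
is a smooth $m$-profile. Its crossings and their values are
\[
a_n(t) = \frac{t-n}{s}, \qquad v_n(t) = \frac{(t-n)^2}{2s}, \qquad n = 1, \dots, m.
\]
By Lemma \ref{lines}, $\beta_t$ is clear when $t \in \delta\Z$. We know nothing about $\cH$ between consecutive such lines. The plan is to show that a spectral number cannot pass from one crossing to another in a single step, and then to slide each crossing to a position where it is not a bifurcation point.

We call $t \in I$ resonant if $v_n(t) - v_{n'}(t)$ is within distance $\delta$ of an integer for some $n \neq n'$.

\begin{lem}\label{res}
There is an open interval $I' \subset I$ of length greater than $s/\Lambda$ which contains no resonant point.
\end{lem}

\begin{proof}
For $n \neq n'$, the function $v_n - v_{n'}$ is affine in $t$. Its slope has absolute value between $1/s$ and $(m-1)/s < 1$. So it varies by less than $1/2$ over $I$. As $\delta < 1/8$, the set of $t \in I$ where it is within $\delta$ of an integer is either empty or an interval of length at most $2\delta s \leq 2s^2/\Lambda$.

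The number of pairs is $B = m(m-1)/2 < s^2/2$. The non-resonant points thus form at most $B+1$ open intervals, of total length at least $1/2 - 2Bs^2/\Lambda$. This exceeds $(B+1)s/\Lambda$, because
\[
4Bs^2 + 2(B+1)s < 2s^4 + s^3 + 2s < 5s^4 < \Lambda. \qedhere
\]
\end{proof}

\subsection{The Proof of Theorem \ref{lsp}}

For $t \in I' \cap \delta\Z$, the values $v_1(t), \dots, v_m(t)$ are distinct modulo $\Z$. By Proposition \ref{prof}(b), for each $i$ there is a unique $n = n(i,t)$ with $c_i(\beta_t) \equiv v_n(t) \bmod \Z$.

We claim that $n(i,t)$ is independent of $t$. Let $t$ and $t + \delta$ lie in $I' \cap \delta\Z$, and put $n = n(i,t)$, $n' = n(i, t+\delta)$. Since $\beta_{t+\delta} - \beta_t = \delta$, Proposition \ref{prof}(a) gives
\[
0 \leq c_i(\beta_{t+\delta}) - c_i(\beta_t) \leq \delta.
\]
Since $v_n'(t) = a_n(t) \in (0,1)$, we also have $0 \leq v_n(t+\delta) - v_n(t) \leq \delta$. Subtracting, we see that $v_{n'}(t+\delta) - v_n(t+\delta)$ is within $\delta$ of an integer. As $t + \delta$ is not resonant, $n' = n$. This proves the claim, and we write $n(i)$ for the common value.

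Now fix $n$. The progression $n + (s/\Lambda)\Z$ lies in $\delta\Z$, because $s/\Lambda = (P/\Lambda)\delta$. By Lemma \ref{res}, it has a point $t \in I'$. At this time $a_n(t) \in \Lambda^{-1}\Z$, so $a_n(t)$ is not a bifurcation point. Proposition \ref{prof}(c) shows that $n(i) = n$ for at most four indices $i$.

Summing over $n$ gives $N_m \leq 4m$. Since $r = 2s \geq 2m-1$, Lemma \ref{tri} shows that $S^3_r(K)$ is an instanton L-space. The remaining assertions follow from Theorem \ref{bs}. \qed

\subsection{Examples}

\begin{exm}
Let $K = K_1 \# K_2$, where $K_1$ is non-trivial and amphichiral. The group of $K$ surjects onto that of $K_1$ by a map preserving $\mu$ and $\lambda$. So Corollary \ref{amph} shows that $K$ has no $SU(2)$-abelian slope. The same holds for any knot whose group admits such a surjection.
\end{exm}

\begin{exm}
The resonant times in Lemma \ref{res} reflect actual arcs of representations. For the right-handed trefoil, $\cH$ consists of the integer translates in $b$ of the arc
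\[
b = \tfrac{7}{2} - 3a, \qquad \tfrac{1}{6} < a < \tfrac{5}{6},
\]
and its $SU(2)$-abelian slopes $6 \pm 1/k$ converge to $6$. For $s = m = 3$ we have $v_1(t) - v_3(t) = (2t-4)/3$, which equals $1$ at $t = 7/2$. At that time $a_1 = 5/6$ and $a_3 = 1/6$ are the two bifurcation points, and they are joined by the arc. For a slope in $\cE$, our argument does not exclude that such arcs carry extra Floer homology classes past all the non-degenerate crossings. This is the obstacle to removing $\cE$ from Theorem \ref{lsp}.
\end{exm}

\end{document}
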